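\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}

\title[Local degree distribution: a short proof]
{A Short Proof of the Local Degree Distribution Theorem for Scale Free
Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scale free, random graphs, martingales, regular variation,
Mercerian theorems}
\subjclass[2020]{60G42, 05C80}

\begin{document}

\begin{abstract}
Backhausz and M\'ori gave conditions under which a regularly growing set
of vertices in a scale free random graph has its own asymptotic degree
distribution, and they found the characteristic exponent of that
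distribution. We give a short proof of their theorem in full generality.
It rests on a counting identity, the strong law of large numbers for
martingales, and the fact that a convex combination of small errors is
small.
\end{abstract}

\maketitle

\section{Introduction}

A growing random graph is called scale free if the proportion of vertices
of degree $d$ has a limit $c_d$, and $c_d\sim Kd^{-\gamma}$ for large $d$
\cite{BA}. A small part of such a graph may obey a different power law.
M\'ori observed this near the initial configuration in several models
\cite{Mo06,Mo07,Mo10}. Backhausz and M\'ori \cite{BM} found the general
rule: under suitable conditions, a set of selected vertices whose size
varies regularly with exponent $\al$ has characteristic exponent
$\al(\gamma-1)+1$. For related examples and counterexamples see \cite{Ba}.

In \cite{BM} the number of selected vertices of degree at least $d$ is
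multiplied by a random product, which turns it into a submartingale. One
then has to find the asymptotics of the conditional attachment
probabilities, of the product, and of the increasing process, and to bound
the conditional variances. This takes six propositions on martingales and
regular variation, and four lemmas. We know of no other proof. The later
general lemma \cite[Lemma 1]{BMp} is built on the same method. It assumes
convergent drift coefficients, while here only their averages need converge.

The proof below has no such product and no submartingale. We compare the
selected vertices of degree $d$ with the \emph{observed} fraction $h_n$ of
all vertices of degree $d$ that receive an edge at step $n+1$. The average
behaviour of $h_n$ is known by counting alone. The comparison yields a
linear equation with a small error term, and $0\le h_n\le1$ implies that
solving the equation can at most double the error. The only theorem quoted
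in the proof is the strong law for martingales. From regular variation we
need just the definition.

We keep several ingredients of \cite{BM}: induction on the degree, the
counting argument for the whole graph, truncation in the variance bound,
and the product solution of the limiting recursion. All of them are
worked out here.

Section 2 contains the model and the theorem. The martingale strong law is
recalled in Section 3, and the linear equation is solved in Section 4. The
theorem is proved in Section 5 and illustrated in Section 6.

\section{Main results}

The setting is that of \cite{BM}. Let $G_0=(V_0,E_0)$ be a finite simple
graph, and let $S_0\subseteq V_0$. At step $n\ge1$ the simple graph
$G_n=(V_n,E_n)$ is formed by joining a new vertex $v_n$ to a random subset
of $V_{n-1}$. At the same step it is decided, possibly at random, whether
$v_n$ enters the set $S_n$ of selected vertices; no other vertex can enter.
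Let $\F_n$ be the $\sigma$-field of the first $n$ steps, and let $m\ge0$
be the minimal initial degree of the new vertices. Degrees are always
measured in the whole graph. We write
\begin{itemize}
\item $X[n,d]$ for the number of vertices of degree $d$ in $G_n$;
\item $Y[n,d]$ for the number of those among them that get joined to
$v_{n+1}$;
\item $I[n,d]$ for the indicator that $v_n$ has degree $d$ in $G_n$.
\end{itemize}
Counting only vertices of $S_n$, we get $X^*[n,d]$, $Y^*[n,d]$ and
$I^*[n,d]$. The indicator of $v_n\in S_n$ is denoted by $I^*(n)$.

A distribution $(a_n)$ is \emph{exponentially decreasing} if $a_n=O(q^n)$
for some $0<q<1$. A positive sequence $(a_n)$ is \emph{slowly varying} if
$a_{[\theta n]}/a_n\to1$ for every $\theta>0$.

\subsection{Conditions on the graph model}

\begin{condition}\label{c1}
There is a probability distribution $(c_d)_{d\ge m}$ with positive terms
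such that $X[n,d]/n\to c_d$ a.s. for each $d\ge m$.
\end{condition}

\begin{condition}\label{c2}
There are $K,\gamma>0$ with $c_d\sim Kd^{-\gamma}$ as $d\to\infty$.
\end{condition}

\begin{condition}\label{c3}
Given $\F_n$, vertices of equal degree in $G_n$ have equal conditional
probabilities of being joined to $v_{n+1}$ $(n\ge0)$.
\end{condition}

\begin{condition}\label{c4}
There is an exponentially decreasing probability distribution
$(p_d)_{d\ge m}$ such that $\frac1n\sum_{i=1}^nI[i,d]\to p_d$ a.s. for each
$d\ge m$.
\end{condition}

\begin{condition}\label{c5}
For each $d\ge m$, some random variable $Z_d\ge0$ with exponentially
decreasing distribution satisfies
\[
\Prob(Y[i,d]\ge l\mid\F_i)\le\Prob(Z_d\ge l)\qquad(i,l\ge1).
\]
\end{condition}

\begin{condition}\label{c6}
The numbers $k_d=\sum_{j=m}^d(p_j-c_j)$, $d\ge m$, are positive.
\end{condition}

\subsection{Conditions on the set of selected vertices}

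\begin{condition}\label{d1}
The sequence of sets $(S_n)$ is nondecreasing.
\end{condition}

\begin{condition}\label{d2}
The first $n$ steps and the edges of $v_{n+1}$ determine $I^*(n+1)$
$(n\ge0)$.
\end{condition}

\begin{condition}\label{d3}
Almost surely $|S_n|\sim\zeta_nn^\al$, where $\al>0$ is a constant and
$(\zeta_n)$ is a positive, slowly varying random sequence.
\end{condition}

\begin{condition}\label{d4}
There is an exponentially decreasing probability distribution
$(q_d)_{d\ge m}$ such that, a.s. for each $d\ge m$,
\[
\sum_{i=1}^n\E(I^*[i,d]\mid\F_{i-1})
=(q_d+o(1))\sum_{i=1}^n\E(I^*(i)\mid\F_{i-1}).
\]
\end{condition}

\subsection{Description of the local degree distribution}

\begin{theorem}[Backhausz and M\'ori \cite{BM}]\label{t1}
Under Conditions \ref{c1}--\ref{d4}, for each $d\ge m$ the ratio
$X^*[n,d]/|S_n|$ converges almost surely to the constant $x_d$ given by
\begin{equation}\label{rec}
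x_m=\frac{\al q_m}{\al+\frac{p_m-c_m}{c_m}},\qquad
x_d=\frac{x_{d-1}\frac{k_{d-1}}{c_{d-1}}+\al q_d}{\al+\frac{k_d}{c_d}}
\quad(d\ge m+1).
\end{equation}
Furthermore, $\sum_{d\ge m}x_d=1$, and $x_d\sim Ld^{-\gamma^*}$ as
$d\to\infty$, where $L>0$ and
\[
\gamma^*=\al(\gamma-1)+1.
\]
\end{theorem}

\begin{remark}
The proof of the convergence and of \eqref{rec} does not use Conditions
\ref{c2}, \ref{c6} and \ref{d2}. Condition \ref{c5} serves only to bound
the conditional moments of $Y[i,d]$ up to order $2+8/\al$.
\end{remark}

\section{Martingales}

We use the following standard strong law; see Chow \cite{Chow}, or
\cite[Theorem 2.18]{HH}. From now on $\sum_{i<n}$ means summation over
$0\le i\le n-1$.

\begin{prop}\label{slln}
Let $\xi_i$ be square integrable and $\F_{i+1}$-measurable, with
$\E(\xi_i\mid\F_i)=0$. Let $s_i\ge1$ be $\F_i$-measurable, and suppose
that, almost surely, $s_i\uparrow\infty$ and
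\[
\sum_{i=0}^\infty s_i^{-2}\,\E(\xi_i^2\mid\F_i)<\infty.
\]
Then $\sum_{i<n}\xi_i=o(s_n)$ almost surely.
\end{prop}

\section{Regularly varying sequences}

This section is deterministic. Let $1\le s_0\le s_1\le\dots$ satisfy
\begin{equation}\label{rv}
s_{[\theta n]}/s_n\to\theta^\al\qquad(0<\theta<1)
\end{equation}
with some $\al>0$. Then $s_n\ge2^{\al/2}s_{[n/2]}$ for all large $n$, so
repeated halving gives
\begin{equation}\label{growth}
1/s_n=O(n^{-\al/2}).
\end{equation}

Part $a)$ of the next proposition is a familiar statement of Karamata type
(cf.\ \cite{BGT} and \cite[Section 4]{BM}), which we prove directly. Part
$b)$ is a relative of Mercer's limit theorem \cite{Mercer}, and passing to
weighted means is a classical device in that context (cf.\ \cite{Hardy}).

\begin{prop}\label{det}
Suppose that $0\le Y_n\le X_n$, $X_n\sim cn$, and
$\sum_{i<n}Y_i=kn+o(n)$, where $c>0$ and $k\ge0$. Put $h_n=Y_n/X_n$, with
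$0/0=0$, and $\tau=k/(\al c)$.
\begin{itemize}
\item[$a)$] We have $\sum_{i<n}h_is_i=\tau s_n+o(s_n)$.
\item[$b)$] If a real sequence $(u_n)$ satisfies
\[
u_n+\sum_{i<n}h_iu_i=bs_n+o(s_n),
\]
then $u_n/s_n\to b/(1+\tau)$.
\end{itemize}
\end{prop}

\begin{proof}
$a)$ Denote the sum by $W_n$. Fix $0<\theta<1$ and write $n'=[\theta n]$.
Since $(s_n)$ is nondecreasing, uniformly in $n'\le i<n$ we have
\[
(\theta^\al+o(1))\frac{s_n}{cn}\le\frac{s_i}{X_i}
\le(\theta^{-1}+o(1))\frac{s_n}{cn}.
\]
The $Y_i$ in this range add up to $k(1-\theta)n+o(n)$, while
$s_n-s_{n'}\sim(1-\theta^\al)s_n$. Hence all limit points of
$(W_n-W_{n'})/(s_n-s_{n'})$ lie between
\[
\theta^\al\,\frac{k(1-\theta)}{c(1-\theta^\al)}
\qquad\text{and}\qquad
\theta^{-1}\,\frac{k(1-\theta)}{c(1-\theta^\al)}.
\]
Both bounds tend to $\tau$ as $\theta\uparrow1$. So, given $\e>0$, we can
choose $\theta$ and $N\ge1$ such that $D_n=W_n-\tau s_n$ satisfies
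\[
|D_n-D_{n'}|\le\e(s_n-s_{n'})\qquad(n\ge N).
\]
Add these inequalities along $n>n'>n''>\dots$ until the index drops below
$N$. The result is $|D_n|\le\e s_n+\max_{i<N}|D_i|$. Thus $D_n=o(s_n)$.

$b)$ Put
\[
e_n=u_n-\frac{b}{1+\tau}\,s_n,\qquad T_n=\sum_{i<n}h_ie_i,\qquad
r_n=e_n+T_n.
\]
By the hypothesis and part $a)$, $r_n=o(s_n)$. Moreover, $T_0=0$ and
\[
T_{n+1}=T_n+h_ne_n=(1-h_n)T_n+h_nr_n.
\]
Thus $T_n$ is a convex combination of $0,r_0,\dots,r_{n-1}$, and
\[
|e_n|=|r_n-T_n|\le2\max_{i\le n}|r_i|.
\]
This is $o(s_n)$, because $s_n\uparrow\infty$.
\end{proof}

\section{Proofs}

Set $s_n=1+|S_n|$. This is $\F_n$-measurable, and
$s_{n+1}=s_n+I^*(n+1)$ by Condition \ref{d1}. Condition \ref{d3} gives
\eqref{rv}, hence also \eqref{growth}. Asymptotic relations between random
variables are meant almost surely, and the implied constants may depend on
$d$ and on the outcome.

We shall prove that for every $d\ge m$ the ratio $X^*[n,d]/s_n$ converges
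to a constant $x_d$, and
\begin{equation}\label{key}
\sum_{j=m}^d(q_j-x_j)=\frac{k_d}{\al c_d}\,x_d.
\end{equation}

Let us first deduce Theorem \ref{t1} from this. Denote the common value in
\eqref{key} by $y_d$, and put $y_{m-1}=0$. Then
\begin{equation}\label{yrec}
\Bigl(1+\frac{\al c_d}{k_d}\Bigr)y_d=y_d+x_d=y_{d-1}+q_d.
\end{equation}
The second equality, with $y_d=k_dx_d/(\al c_d)$ substituted, is
\eqref{rec}. To solve \eqref{yrec}, put
$P_d=\prod_{j=m}^d(1+\al c_j/k_j)$ and $P_{m-1}=1$. Multiplying by
$P_{d-1}$ and summing, we get
\begin{equation}\label{sol}
P_dy_d=\sum_{j=m}^dP_{j-1}q_j.
\end{equation}

Since $(c_d)$ and $(p_d)$ both sum to $1$, Conditions \ref{c2} and
\ref{c4} show that $\gamma>1$ and
\[
k_d=\sum_{j>d}(c_j-p_j)\sim\frac{K}{\gamma-1}\,d^{1-\gamma},\qquad
\frac{c_d}{k_d}\sim\frac{\gamma-1}{d},\qquad
\frac{p_d}{k_d}=O(d^{-2}).
\]
As $k_{d-1}=k_d+c_d-p_d$, it follows that
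\begin{equation}\label{ratio}
\frac{P_dk_d^\al}{P_{d-1}k_{d-1}^\al}
=\Bigl(1+\frac{\al c_d}{k_d}\Bigr)
\Bigl(1+\frac{c_d-p_d}{k_d}\Bigr)^{-\al}=1+O(d^{-2}).
\end{equation}
Hence the positive sequence $P_dk_d^\al$ has a finite positive limit. In
particular $P_d$ grows polynomially. Since $(q_d)$ is an exponentially
decreasing probability distribution, \eqref{sol} also has a finite positive
limit. Therefore $y_d\sim Ck_d^\al$ for some $C>0$. Now $y_d\to0$ gives
$\sum x_d=\sum q_d=1$, and
\[
x_d=\frac{\al c_d}{k_d}\,y_d\sim
C\al(\gamma-1)\Bigl(\frac{K}{\gamma-1}\Bigr)^{\al}d^{-\al(\gamma-1)-1},
\]
as required.

\medskip
We turn to the convergence and \eqref{key}. Fix $d\ge m$. At each step the
degree of an old vertex grows by $0$ or $1$. So a vertex born with degree
at most $d$ either still has degree at most $d$, or has passed from $d$ to
$d+1$ exactly once. A vertex born with a larger degree does neither. This
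gives
\begin{equation}\label{count}
\sum_{j=m}^dX[n,j]+\sum_{i<n}Y[i,d]=\sum_{j=m}^d\sum_{i=1}^nI[i,j]+O(1),
\end{equation}
where the error comes from the initial vertices and is at most $|V_0|$.
Selection is decided at birth and is permanent, so \eqref{count} also holds
with $X^*,Y^*,I^*$ in place of $X,Y,I$.

By \eqref{count} and Conditions \ref{c1} and \ref{c4},
\[
\sum_{i<n}Y[i,d]=k_dn+o(n).
\]
Thus Proposition \ref{det} applies, for almost every outcome, with
\[
h_i=\frac{Y[i,d]}{X[i,d]},\qquad\tau=\frac{k_d}{\al c_d}.
\]
Two lemmas, proved at the end of the section, take care of the starred
version of \eqref{count}.

\begin{lemma}\label{l1}
$\sum_{i=1}^nI^*[i,j]=q_js_n+o(s_n)$ for every $j\ge m$.
\end{lemma}

\begin{lemma}\label{l2}
$\sum_{i<n}Y^*[i,d]=\sum_{i<n}h_iX^*[i,d]+o(s_n)$.
\end{lemma}

Suppose, by induction, that $X^*[n,j]/s_n\to x_j$ for $m\le j<d$; for
$d=m$ nothing is assumed. By the lemmas, the starred version of
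\eqref{count} becomes
\[
X^*[n,d]+\sum_{i<n}h_iX^*[i,d]=bs_n+o(s_n),\qquad
b=\sum_{j=m}^dq_j-\sum_{j=m}^{d-1}x_j.
\]
By part $b)$ of Proposition \ref{det}, $X^*[n,d]/s_n$ converges to
$x_d=b/(1+\tau)$. The equality $b-x_d=\tau x_d$ is \eqref{key}. \qed

\begin{proof}[Proof of Lemma \ref{l1}]
Whenever $I^*(i+1)=1$, the positive integer $s_i$ increases by one. Hence
\[
\E\sum_{i=0}^\infty\frac{\E(I^*(i+1)\mid\F_i)}{s_i^2}
=\E\sum_{i=0}^\infty\frac{I^*(i+1)}{s_i^2}
\le\sum_{l=1}^\infty\frac1{l^2}<\infty.
\]
Given $\F_i$, both $I^*(i+1)$ and $I^*[i+1,j]$ have conditional variance
at most $\E(I^*(i+1)\mid\F_i)$. By Proposition \ref{slln}, removing the
conditional expectations changes each of the two sums in Condition
\ref{d4} by $o(s_n)$. Since $\sum_{i=1}^nI^*(i)=s_n-s_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Put $\xi_i=Y^*[i,d]-h_iX^*[i,d]$. Both terms lie between $0$ and $Y[i,d]$,
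so $|\xi_i|\le Y[i,d]\le|V_i|$. By Condition \ref{c3}, each vertex of
degree $d$ is joined to $v_{i+1}$ with conditional probability
$\pi_i=\E(h_i\mid\F_i)$. Thus both terms of $\xi_i$ have conditional
expectation $\pi_iX^*[i,d]$. For large $i$, Conditions \ref{c5} and
\ref{c1} give $\pi_i\le\E Z_d/X[i,d]=O(1/i)$. Consequently,
\[
\E(\xi_i\mid\F_i)=0,\qquad\E(|\xi_i|\mid\F_i)\le2\pi_is_i=O(s_i/i).
\]
Considering the cases $\xi_i^2\le s_i$ and $\xi_i^2>s_i$ separately, we see
that
\[
\xi_i^2\le s_i^{1/2}|\xi_i|+s_i^{-4/\al}\,Y[i,d]^{2+8/\al}.
\]
For $i\ge1$ the last factor has conditional expectation at most
$\E Z_d^{2+8/\al}<\infty$, by Condition \ref{c5}. Using \eqref{growth} we
obtain
\[
s_i^{-2}\,\E(\xi_i^2\mid\F_i)
=O\bigl(i^{-1}s_i^{-1/2}+s_i^{-4/\al}\bigr)
=O\bigl(i^{-1-\al/4}+i^{-2}\bigr).
\]
This is summable, and Proposition \ref{slln} gives
$\sum_{i<n}\xi_i=o(s_n)$.
\end{proof}

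\begin{remark}
In the 2010 preprint of \cite{BM} the product $P_d$ is estimated by
replacing $c_j/k_j$ with $(\gamma-1)/j$. On its own, such a replacement
determines $P_d$ only up to a slowly varying factor. The comparison with
$k_d^{-\al}$ in \eqref{ratio} shows that this factor converges, which is
what the existence of $L$ requires.
\end{remark}

\section{Graph models}

The hypotheses are unchanged, so all applications in
\cite[Section 6]{BM} are covered. We take one of them to illustrate
\eqref{key}.

In the generalized plane oriented recursive tree, each new vertex is joined
to one old vertex, chosen with probability proportional to its degree plus
$\beta$, where $\beta>-1$. Select the vertices at a fixed positive distance
from the root. The conditions are checked in \cite{BM}, with $m=1$,
$p_1=q_1=1$, $\al=1/(2+\beta)$, and
\[
c_1=\frac{2+\beta}{3+2\beta},\qquad
\frac{c_d}{c_{d-1}}=\frac{d-1+\beta}{d+2+2\beta}\quad(d\ge2).
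\]
Induction gives $k_d=\al(d+\beta)c_d$, so \eqref{key} reads
$1-\sum_{j=1}^dx_j=(d+\beta)x_d$. Its solution is
\[
x_d=\frac{1+\beta}{(d+\beta)(d+\beta+1)}.
\]
Hence $\gamma^*=2$ for every $\beta$, in agreement with \cite{Mo06}.

\section{Conclusions}

The local degree distribution is determined by the counting identity
\eqref{count}, applied once to all vertices and once to the selected ones.
The martingale strong law links the two counts, and the rest of the
argument is deterministic. The new exponent comes from the relation
\[
\sum_{j>d}(x_j-q_j)\sim C\Bigl(\sum_{j>d}(c_j-p_j)\Bigr)^{\al}.
\]
Up to a constant, the tail of the local distribution is asymptotically the
$\al$th power of the tail of the global one.

\end{document}
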